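# Adiabatic expansion for dissipative quantum spin systems, uniform in volume and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dephased quantum Ising model driven by a train of slow transverse-field pulses of length $T$. Paulino *et al.* derived the first non-adiabatic correction for one pulse, observed numerically that its exponential describes many pulses, and asked to which order this holds. We answer this question and prove an expansion to all orders in $1/T$, with local errors bounded independently of the system size and of the number of pulses. It holds in any dimension $d$, for arbitrary initial states, and for power-law interactions of any strength with exponent $\alpha>d$. From a classical initial state, the kinetically constrained classical dynamics reproduces the populations after $m$ pulses with error of order $\min(m,T)/T^3$. This bound is attained, the condition $\alpha>d$ cannot be relaxed, and in general no other classical Markov generator achieves a higher order.

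---

*Introduction.—* Slowly driven open quantum systems follow their instantaneous stationary states, up to corrections controlled by adiabatic theorems [1,2]. For a fixed finite system these corrections are known to all orders [1]. Related strong-damping expansions [3] also come with rigorous, and sometimes time-uniform, error bounds [4–6]. Those bounds involve global operator norms, which grow with the particle number. Size-independent adiabatic theorems exist for gapped closed systems [7,8]. For open systems, Kashyap *et al.* [9] bounded the elimination of damped ancillas independently of size. Their result concerns the leading order and finite-range couplings, and it is uniform in time when rapid mixing is assumed.

Dephased Rydberg gases combine long-range interactions with exponentially many stationary states. Under a weak constant drive, formal perturbation theory yields a kinetically constrained rate equation [10], whose fourth-order correction violates positivity [11]. For slow pulses, Paulino, Teufel, Carollo and Lesanovsky [12] calculated the first non-adiabatic correction. Their simulations showed three further features. The error after a complete pulse scales as $T^{-3}$, the error of a single spin has no clear size dependence, and the exponentiated correction describes many pulses. They left the order of the last approximation open.

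In this work we prove all three features and extend the approximation to every order. No mixing assumption is needed, since we derive the required relaxation estimate for all $\alpha>d$. We also compute the leading error explicitly, which shows that the bounds are optimal. All proofs are in the Supplemental Material.

*Model.—* We place $N$ spins on a finite set $\Gamma\subset\mathbb Z^d$, evolving under

$$\partial_t\rho=-i\Big[H_0+\Omega(t)\sum_k\sigma^x_k,\rho\Big]+\gamma\sum_k\Big(n_k\rho n_k-\tfrac12\{n_k,\rho\}\Big),\tag{1}$$

where $n_k=(1+\sigma_k^z)/2$, $\gamma>0$, and

$$H_0=\Delta\sum_kn_k+\tfrac12\sum_{k\ne l}V_{kl}n_kn_l,\qquad |V_{kl}|\le V_0|k-l|^{-\alpha},\quad\alpha>d.\tag{2}$$

The couplings are real and symmetric, and may be disordered or of either sign. The drive is $\Omega((m+s)T)=g(s)/T$ for $m=0,1,\dots$ and $s\in[0,1]$. Here $g\not\equiv0$ is smooth on $[0,1]$, $g(0)=g(1)=0$, and $\gamma T\ge1$. We write $\rho(m+s)$ for the state at time $(m+s)T$, so that

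$$\partial_s\rho=[T\mathcal L_0+g(s)\mathcal F]\rho,\qquad \mathcal F=-i\sum_k[\sigma_k^x,\cdot\,].\tag{3}$$

For classical configurations $\mathbf p,\mathbf q$ at Hamming distance $h$, the matrix $|\mathbf q\rangle\langle\mathbf p|$ is an eigenmatrix of $\mathcal L_0$ with eigenvalue $-\gamma h/2-i(E_{\mathbf q}-E_{\mathbf p})$, where $E_{\mathbf p}$ is the energy under $H_0$. Let $\mathcal P$ project onto diagonal (classical) matrices, and set $\mathcal Q=1-\mathcal P$ and $\mathcal R=\int_0^\infty e^{t\mathcal L_0}\mathcal Q\,dt$. The maps $\mathcal W_j=\mathcal{PFR}^j\mathcal{FP}$ act on classical states as

$$\mathcal W_j\rho=\sum_kw_j(\Theta_k)(\sigma_k^x\rho\sigma_k^x-\rho),\qquad w_j(x)=2\,\mathrm{Re}\,(\gamma/2+ix)^{-j},\tag{4}$$

with $\Theta_k=\Delta+\sum_{l\ne k}V_{kl}n_l$. On classical states, the first-order generator of Ref. [12] is

$$\mathcal A(s)=g(s)\,\mathcal{RFP}+\mathcal W_1\int_0^sg^2,\qquad\mathcal G:=\mathcal A(1)=I_2\mathcal W_1 .\tag{5}$$

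We abbreviate $I_j=\int_0^1g^j$ and $J=\int_0^1(g')^2$.

We measure errors by $\|\varrho\|_X$, the trace norm of the reduction of $\varrho$ to a set of spins $X\subseteq\Gamma$. Throughout, $C_X=C|X|^\kappa$. The constant $C$ depends on $d,\alpha,V_0,\Delta,\gamma,g$, and $\kappa$ depends on $d,\alpha$. In Eqs. (6) and (15) both may also depend on the order $n$, and $C$ on $s$. Neither depends on $\Gamma$, $X$, $T$, $m$ or the initial state.

*A single pulse to all orders.—* Fix $s\in(0,1]$. There are $T$-independent maps $\mathcal U_j(s)$, each a finite linear combination of products of $\mathcal P$, $\mathcal F$ and $\mathcal R$, such that for every $n$ and every initial state

$$\Big\|\rho(s)-\sum_{j=0}^nT^{-j}\mathcal U_j(s)\rho(0)\Big\|_X\le C_XT^{-n-1}.\tag{6}$$

At the end of the pulse,

$$\begin{gathered}\mathcal U_0=\mathcal P,\qquad\mathcal U_1=\mathcal G,\qquad\mathcal U_2=\tfrac12\mathcal G^2-g'(1)\mathcal R^2\mathcal{FP}+g'(0)\mathcal{PFR}^2,\\ \mathcal{PU}_3\mathcal P=\tfrac16\mathcal G^3+\mathcal B,\end{gathered}\tag{7}$$

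where

$$\mathcal B=I_4\Big[\mathcal{PF}(\mathcal{RF})^3\mathcal P-\tfrac12\{\mathcal W_1,\mathcal W_2\}\Big]-J\,\mathcal W_3 .\tag{8}$$

The bracket is a fourth-order term of the kind studied for constant driving [3,11]. The last term is due to the pulse shape.

Equation (7) explains the $T^{-3}$ scaling found in Ref. [12]. For classical initial states the second-order term coincides with that of $e^{\mathcal G/T}$, apart from a coherence proportional to $g'(1)$. This slope vanishes for the pulse $g=4\pi\sin^2\pi s$ used there. For $g=\sin\pi s$, the trace distance is instead of order $T^{-2}$.

*Analytical benchmarks.—* Three evaluations of $\mathcal B$ determine the limits of the classical description. First, let $V_{kl}=\Delta=0$ and $\nabla\rho=\sum_k(\sigma^x_k\rho\sigma_k^x-\rho)$. On classical states,

$$\mathcal G=\frac{4I_2}{\gamma}\nabla,\qquad\mathcal B=\frac{16(4I_4-J)}{\gamma^3}\nabla.\tag{9}$$

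The terms in $I_2$ and $I_4$ agree with the flip rate $4\Omega^2/\gamma+64\Omega^4/\gamma^3+\dots$ given by the Bloch equations for constant $\Omega$.

Second, interactions produce simultaneous flips of two spins. Let $P_0$ be the state with all spins in $|0\rangle$, and let $|kl\rangle$ have only $k$ and $l$ excited. For $\Delta=0$ and $x=2V_{kl}/\gamma$,

$$\langle kl|\mathcal BP_0|kl\rangle=\frac{32I_4}{\gamma^3}\,\frac{x^2(5-x^2)}{(1+x^2)^2(4+x^2)} .\tag{10}$$

This is negative for $|V_{kl}|>\sqrt5\gamma/2$, in line with the loss of positivity in Ref. [11].

Third, $\mathrm{Tr}[n_k\mathcal BP_0]$ equals an $N$-independent constant plus $I_4\sum_{l\neq k}\psi(V_{kl})$, where

$$\psi(v)=-\tfrac12w_1'(\Delta)w_2(\Delta)\,v+O(v^2).\tag{11}$$

Take $V_{kl}=V_0|k-l|^{-\alpha}$ with $V_0>0$, $0<\alpha\le d$ and $\Delta\ne0,\pm\gamma/2$. The sum then diverges as $\Gamma$ grows to $\mathbb Z^d$. At fixed $\Gamma$, the quantity $\mathrm{Tr}[n_k\mathcal BP_0]$ is the $T^{-3}$ coefficient of the one-pulse error of $\langle n_k\rangle$. The size-independent $T^{-3}$ bound therefore fails for every such $\alpha$.

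*Multiple pulses.—* Let $\tau=m/T$ and $\rho_{\rm cl}(m)=e^{\tau\mathcal G}\mathcal P\rho(0)$. Our main result is the following.

**Theorem.** *For any initial state and all $m\ge1$,*

$$\|\rho(m)-\rho_{\rm cl}(m)\|_X\le C_X\left[\frac{\min(m,\gamma T)}{T^3}+\frac{|g'(0)|+|g'(1)|}{T^2}\right].\tag{12}$$

*The term $|g'(0)|$ is absent if $\rho(0)$ is classical. The term $|g'(1)|$ is absent if $\rho(m)$ is replaced by its populations $\mathcal P\rho(m)$. Within the pulses, uniformly in $s\in[0,1]$,*

$$\big\|\rho(m+s)-[1+\mathcal A(s)/T]\rho_{\rm cl}(m)\big\|_X\le C_XT^{-2}.\tag{13}$$

*For classical $\rho(0)$, Eq. (13) also holds at $m=0$, and*

$$\Big\|\mathcal P\rho(m)-\rho_{\rm cl}(m)-\frac1{T^2}\int_0^\tau e^{(\tau-u)\mathcal G}\mathcal Be^{u\mathcal G}\rho(0)\,du\Big\|_X\le C_X\frac{\min(m,\gamma T)}{T^4}.\tag{14}$$

*Finally, for each $s\in(0,1]$ there are recursively computable, $T$-independent maps $\mathcal E_j(s,\tau)$, with $\mathcal E_0=e^{\tau\mathcal G}\mathcal P$, such that for any initial state, every $n$ and all $m\ge n$,*

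$$\Big\|\rho(m+s)-\sum_{j=0}^nT^{-j}\mathcal E_j(s,\tau)\rho(0)\Big\|_X\le C_XT^{-n-1}.\tag{15}$$

Each pulse thus adds an error of order $T^{-3}$ to the populations, and the accumulated error never exceeds order $T^{-2}$. It saturates because the classical dynamics forgets a local error after $O(T)$ pulses, however large the system is. For $X=\Gamma$ the theorem bounds the full trace distance with a prefactor polynomial in $N$. For fixed $X$ it is independent of $N$.

Both regimes of Eq. (12) are attained. For $V_{kl}=\Delta=0$ and $\rho(0)=P_0$, Eqs. (9) and (14) give

$$\langle n_k\rangle-\langle n_k\rangle_{\rm cl}=\frac{16(4I_4-J)}{\gamma^3}\,\frac m{T^3}\,e^{-8I_2m/(\gamma T)}+O\!\left(\frac{\min(m,\gamma T)}{T^4}\right).\tag{16}$$

For $g=4\pi\sin^2\pi s$ one has $4I_4-J=272\pi^4\neq0$.

In general, a better choice of classical rates cannot raise the order. Take $N=2$, $\Delta=0$ and $|V_{12}|>\sqrt5\gamma/2$. Then no continuous-time Markov generator on the four configurations, whatever its dependence on $T$, reproduces the populations for all classical initial states and all $m$ with error $o(T^{-2})$. It would have to contain the negative rate (10).

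*Summary and outlook.—* We have proved an all-orders adiabatic expansion for the pulsed, dephased Ising model that is uniform in volume and time. It fixes the accuracy of the multipulse map of Ref. [12] and the range of exponents for which that accuracy is size independent. We do not claim that the series converges, and we have not optimized $C$ or $\kappa$. Incoherent emission and absorption remain open. In general they spoil the reversibility with respect to the uniform distribution on which our relaxation estimate rests.

---

# SUPPLEMENTAL MATERIAL

## S1. LOCALITY AND RELAXATION ESTIMATES

Set $\epsilon=1/T$ and $\delta=(\alpha-d)/2$. We write $\|\cdot\|$ for the operator norm and define duals by $\mathrm{Tr}[A\,\mathcal K\rho]=\mathrm{Tr}[(\mathcal K^\dagger A)\rho]$. The dual of a quantum channel contracts $\|\cdot\|$. The maps $\mathcal P$ and $\mathcal G$ are self-dual.

### Weighted norms

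We use norms similar to the interaction norms of Refs. [7,8]. For $\beta\in(0,1]$ let $\langle x\rangle=(1+|x|)^\beta$. Then $\langle x+y\rangle$ is at most $\langle x\rangle\langle y\rangle$ and at most $\langle x\rangle+\langle y\rangle$. For nonempty $X$ and integer $\nu\ge0$ define

$$\mu(Y)=\sum_{j\in Y}\langle\mathrm{dist}(j,X)\rangle,\qquad\|A\|_{(\nu)}=\inf\sum_{Y\supseteq X}\mu(Y)^\nu\|A_Y\| .\tag{S1}$$

The infimum runs over decompositions $A=\sum_{Y\supseteq X}A_Y$ with $A_Y$ supported on $Y$. We write $\mu_k$ for $\mu$ when $X=\{k\}$. Since $\mu(Y)\ge|Y|\ge|X|$,

$$|X|^\nu\|A\|\le\|A\|_{(\nu)},\qquad|X|\,\|A\|_{(\nu)}\le\|A\|_{(\nu+1)},$$

with equality in the first bound if $A$ is supported on $X$. For $R\ge1$, the set $Y_R$ of sites within distance $R$ of $Y$ satisfies $|Y_R|\le(3R)^d|Y|$ and $\mu(Y_R)\le(3R)^{d+1}\mu(Y)$.

We use the following terms.

- A map $\mathcal K$ is *quasi-local* if for each $\nu$ there is $\nu'$ with $\|\mathcal K^\dagger A\|_{(\nu)}\le C\|A\|_{(\nu')}$.
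- A map $\mathcal K$ is $\mathcal O(x)$ if $\|\mathcal K^\dagger A\|\le Cx\|A\|_{(\nu)}$ for some $\nu$.
- An operator $\varrho$ is $\mathcal O(x)$ if $|\mathrm{Tr}A\varrho|\le Cx\|A\|_{(\nu)}$ for some $\nu$. This implies $\|\varrho\|_X\le C|X|^\nu x$.

The bounds must hold for all sufficiently small $\beta$, uniformly in $\Gamma$, $X$ and $T$. The indices must not depend on $\beta$, while $C$ may. Each result below uses finitely many such bounds, so one value of $\beta$ serves for all of them.

Quasi-local maps are $\mathcal O(1)$ and are closed under products. An $\mathcal O(x)$ map or operator remains $\mathcal O(x)$ when a quasi-local map acts on it from the left. An $\mathcal O(x)$ map remains $\mathcal O(x)$ when multiplied on the right by a channel, or applied to an operator of bounded trace norm.

### The undriven evolution

**Lemma 1.** *The maps $\mathcal P$, $\mathcal F$ and $e^{\gamma t/4}e^{t\mathcal L_0}\mathcal Q$ are quasi-local, the last uniformly in $t\ge0$. Hence $\mathcal R$ is quasi-local.*

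*Proof.* It suffices to treat one term $A_Y$. The maps $\mathcal P$ and $\mathcal F^\dagger$ preserve its support, with $\|\mathcal PA_Y\|\le\|A_Y\|$ and $\|\mathcal F^\dagger A_Y\|\le2|Y|\|A_Y\|$.

Dephasing commutes with $H_0$ and acts as $\prod_k(\mathcal P_k+e^{-\gamma t/2}\mathcal Q_k)$, where $\mathcal P_k$ and $\mathcal Q_k$ are the single-site projections. These projections and all the factors are contractions. Replacing the factors by $\mathcal P_k$ one at a time gives

$$(e^{t\mathcal L_0}\mathcal Q)^\dagger A_Y=e^{itH_0}Be^{-itH_0},\qquad\|B\|\le|Y|e^{-\gamma t/2}\|A_Y\|,$$

with $B$ supported on $Y$.

Choose $R=[(1+t)|Y|]^{1/\delta}$. All terms of $H_0$ commute, and those not touching $Y$ drop out. The terms inside $Y_R$ turn $B$ into an operator $B'$ on $Y_R$ of the same norm. For each $l\notin Y_R$, conjugation by $\exp(itn_l\sum_{k\in Y}V_{kl}n_k)$ is a map $1+\Phi_l$ with $\|\Phi_l\|\le2t\sum_{k\in Y}|V_{kl}|$.

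Expand $\prod_l(1+\Phi_l)B'=\sum_S\prod_{l\in S}\Phi_lB'$. The term $S$ is supported on $Y_R\cup S$, and

$$\mu(Y_R\cup S)\le\mu(Y_R)\prod_{l\in S}2\langle\mathrm{dist}(l,Y)\rangle .$$

For $\beta\nu\le\delta$ it follows that

$$\|e^{itH_0}Be^{-itH_0}\|_{(\nu)}\le\mu(Y_R)^\nu\|B\|\exp\Big(2^{\nu+1}t\sum_{k\in Y}\sum_{|l-k|>R}|V_{kl}|\langle l-k\rangle^\nu\Big).$$

The exponent is at most $Ct|Y|R^{-\delta}\le C$. The right side is therefore at most

$$C[(1+t)|Y|]^{\nu(d+1)/\delta}|Y|\,\mu(Y)^\nu e^{-\gamma t/2}\|A_Y\|.$$

This proves the claim with $\nu'=\nu+1+\lceil\nu(d+1)/\delta\rceil$. ∎

### The classical evolution

We identify diagonal operators with functions $f(\mathbf p)$. Then $\mathcal Gf(\mathbf p)=\sum_kc_k(\mathbf p)[f(\mathbf p^k)-f(\mathbf p)]$, where $\mathbf p^k$ has spin $k$ flipped and $c_k=I_2w_1(\Theta_k)$. The rate $c_k$ does not depend on spin $k$. Since $\alpha>d$, the field $\Theta_k$ is bounded, so $c_k\ge c>0$ uniformly in $\Gamma$.

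**Lemma 2.** *For each $\nu\ge1$ and sufficiently small $\beta$ there is $\lambda>0$, independent of $\Gamma$ and $X$, such that every traceless diagonal $f$ satisfies*

$$\|e^{\tau\mathcal G}f\|_{(\nu-1)}\le Ce^{-\lambda\tau}\|f\|_{(\nu)},\qquad\tau\ge0.\tag{S2}$$

Combining hypercontractivity with a propagation bound is the strategy of Ref. [13]. Here there is in general no linear light cone. We replace it by a stretched-exponential growth bound, of the type known in long-range first-passage percolation [14], for a decomposition of the rates in the spirit of Ref. [15].

*Proof. Step 1: Poisson clocks.* We have $c_k=-\frac12\sigma^z_k\,\mathcal G\sigma^z_k$. Lemma 1 with $X=\{k\}$ therefore gives real diagonal terms $c_{k,S}$, supported on sets $S\ni k$, with

$$c_k=\sum_Sc_{k,S},\qquad\sum_S\mu_k(S)^\nu\|c_{k,S}\|\le C.\tag{S3}$$

The terms can be made nonnegative. By (S3) there is a fixed radius $R_0$ such that the terms with $S\not\subseteq\{k\}_{R_0}$ have total norm at most $c/2$. Replace each of these by $c_{k,S}+\|c_{k,S}\|\ge0$, and collect the rest of $c_k$ into one term on $\{k\}_{R_0}$. That term is nonnegative because $c_k\ge c$, and (S3) persists.

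The Markov process is now realized by independent Poisson clocks $(k,S)$ of rates $\|c_{k,S}\|$. When a clock rings, spin $k$ flips with probability $c_{k,S}(\mathbf p)/\|c_{k,S}\|$, as decided by an independent uniform variable.

Read the clocks backward in time, starting from $D=Y$. Replace $D$ by $D\cup S$ whenever a clock $(j,S)$ with $j\in D$ rings. This defines a growing Markov process $D^Y_\tau=\bigcup_{k\in Y}D^k_\tau$. Given the clocks and uniform variables, the final spins in $Y$ depend only on the initial spins in $D_\tau^Y$. Hence $e^{\tau\mathcal G}f_Y$ is an average of functions that are supported on $D^Y_\tau$ and bounded by $\|f_Y\|$.

Define

$$M(\tau)=\max_k\big(\mathbb E\,\mu_k(D^k_\tau)^\nu\big)^{1/\nu},\qquad K(\tau)=\max_k\big(\mathbb E\,|D_\tau^k|^\nu\big)^{1/\nu}.$$

Since $\mu(D_\tau^Y)\le\sum_{k\in Y}\mu(\{k\})\,\mu_k(D^k_\tau)$, Minkowski's inequality gives

$$\|e^{\tau\mathcal G}f\|_{(\nu)}\le M(\tau)^\nu\|f\|_{(\nu)}.\tag{S4}$$

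*Step 2: Subexponential growth.* A ring of $(j,S)$ with $j\in D$ raises $y=\mu_k(D)$ by at most $\langle j-k\rangle\mu_j(S)\le y\mu_j(S)$. It therefore raises $y^\nu$ by at most $\nu(2y)^{\nu-1}\langle j-k\rangle\mu_j(S)^\nu$. Summing over the clocks with (S3) gives $\partial_\tau\mathbb Ey^\nu\le C\,\mathbb Ey^\nu$. Thus $M(1)\le C$.

Next, $D^k_{2\tau}=\bigcup_{j\in D_\tau^k}\tilde D^j_\tau$, where the sets $\tilde D^j_\tau$ use the clocks of the second time interval and are independent of $D^k_\tau$. Subadditivity of $\langle\cdot\rangle$ gives

$$\mu_k(\tilde D_\tau^j)\le\langle j-k\rangle|\tilde D_\tau^j|+\mu_j(\tilde D^j_\tau).$$

Apply Minkowski's inequality conditionally on $D^k_\tau$, and then again to $D_\tau^k$. This yields $M(2\tau)\le2K(\tau)M(\tau)$.

Every set obeys $|D|\le(3R)^d+R^{-\beta}\mu_k(D)$ for $R\ge1$. The choice $R=M^{1/(d+\beta)}$ gives $K\le CM^\theta$ with $\theta=d/(d+\beta)<1$. Therefore $M(2\tau)\le CM(\tau)^{1+\theta}$. Iterating from $\tau=1$ and using that $M$ is nondecreasing,

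$$M(\tau)\le C\exp(C\tau^\zeta),\qquad\zeta=\log_2(1+\theta)<1.\tag{S5}$$

*Step 3: Decay.* Let $\mathbb E_{\rm u}$, $\mathrm{Var}$, $\mathrm{Ent}$ and $L^q$ refer to the uniform measure on configurations. We use two published facts.

- On the hypercube, $\mathrm{Ent}(f^2)$ and $2\mathrm{Var}f$ are both at most $\frac12\sum_k\mathbb E_{\rm u}[f(\mathbf p^k)-f(\mathbf p)]^2$ [16,17].
- If the Dirichlet form of a reversible generator is at least $c\,\mathrm{Ent}(f^2)$, its semigroup at time $t$ is a contraction from $L^2$ to $L^q$ for $q=1+e^{4ct}$ (Theorem 3.5 of Ref. [17]).

The generator $\mathcal G$ is reversible for the uniform measure, and its Dirichlet form is at least $c$ times the sum in the first fact. Use the spectral gap $2c$ for time $\tau/2$, and hypercontractivity for the remaining time. With $f_\tau=e^{\tau\mathcal G}f$ this gives

$$\|f_\tau\|_{L^q}\le e^{-c\tau}\|f\|,\qquad q=1+e^{2c\tau}.\tag{S6}$$

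If $|X|>e^{c\tau}$, then $\|f_\tau\|_{(\nu-1)}\le e^{-c\tau}\|f_\tau\|_{(\nu)}$, and (S2) follows from (S4) and (S5).

Otherwise put $R=\exp[c\tau/(2\nu(d+1))]$, and let $\bar f$ be the average of $f_\tau$ over the spins outside $X_R$. This averaging affects only terms with $\mu(Y)\ge R^\beta$, so

$$\|f_\tau-\bar f\|_{(\nu-1)}\le2R^{-\beta}M(\tau)^\nu\|f\|_{(\nu)}.$$

By (S5) this decays exponentially. The function $\bar f$ depends on $|X_R|\le3^dq$ spins. Hence $\|\bar f\|\le2^{|X_R|/q}\|\bar f\|_{L^q}\le Ce^{-c\tau}\|f\|$ by (S6), and

$$\|\bar f\|_{(\nu-1)}\le[(3R)^{d+1}|X|]^{\nu-1}\|\bar f\|\le Ce^{-c\tau/2}\|f\|_{(\nu)}.$$

Adding the two bounds proves (S2). ∎

Splitting off the identity component of the test operator gives two consequences. First, $e^{\tau\mathcal G}\mathcal P$ is quasi-local uniformly in $\tau\geq0$. Second, if $\varrho_l$ are traceless, diagonal and $\mathcal O(x)$ uniformly in $l$, then

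$$\sum_{l=0}^{m-1}e^{(m-1-l)\epsilon\mathcal G}\varrho_l=\mathcal O\big(x\min(m,\gamma T)\big).\tag{S7}$$

## S2. EXPANSION OF A SINGLE PULSE

### Derivation of Eq. (6)

Let $\mathcal U(s)$ be the exact propagator of Eq. (3). Iterate Duhamel's formula $2n+2$ times. This produces the terms

$$\int_{0\le s_1\le\dots\le s_k\le s}g(s_1)\cdots g(s_k)\;e^{T(s-s_k)\mathcal L_0}\mathcal F\cdots\mathcal F\,e^{Ts_1\mathcal L_0}\,d^ks$$

for $k\le2n+1$. The remainder has the same form with $k=2n+2$, but its rightmost factor is the channel $\mathcal U(s_1)$.

Insert $1=\mathcal P+\mathcal Q$ in every interval of undriven evolution. Each contribution is then labeled by a word in P and Q, with the latest interval on the left. Since $\mathcal F$ changes the Hamming distance by exactly one, words containing PP or PQQP vanish. By Lemma 1, integration over the length of a Q interval gives a factor $\epsilon$.

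In the remainder, all $2n+2$ lengths are integration variables, and at least $n+1$ of the intervals are of type Q. The remainder is thus $\mathcal O(\epsilon^{n+1})$, uniformly in $s$. The other terms are quasi-local uniformly in $s$. Those without a letter P are $\mathcal O(e^{-\gamma Ts/4})$.

A word with at least one P and with $r$ letters Q, of lengths $v_i=\epsilon t_i$, contributes

$$\epsilon^r\int_{t_i\ge0,\ \sum t_i\le Ts}\phi(\epsilon t_1,\dots,\epsilon t_r)\,\mathcal K(t_1,\dots,t_r)\,d^rt.\tag{S8}$$

Here $\mathcal K$ is the corresponding product of $\mathcal P$, $\mathcal F$ and $e^{t_i\mathcal L_0}\mathcal Q$. The scalar $\phi(v)$ is the integral of $\prod_ig(s_i)$ over the lengths of the P intervals, which sum to $s-\sum_iv_i$. Rescaling these lengths to a fixed simplex shows that $\phi$ is smooth on the closed set $v_i\ge0$, $\sum_iv_i\le s$.

Taylor expand $\phi$ at $v=0$. By Lemma 1, $e^{\gamma\sum t_i/4}\mathcal K$ is uniformly quasi-local, so a Taylor remainder of degree $j$ contributes $\mathcal O(\epsilon^{r+j})$. In the polynomial part, extending the integrals to infinity costs an error exponentially small in $Ts$. Finally,

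$$\int_0^\infty t^je^{t\mathcal L_0}\mathcal Q\,dt=j!\,\mathcal R^{j+1}.$$

We obtain

$$\mathcal U(s)=\sum_{j\le n}\epsilon^j\mathcal U_j(s)+\mathcal O(\epsilon^{n+1}),\tag{S9}$$

with quasi-local coefficients and $\mathcal U_0(s)=\mathcal P$. This proves Eq. (6).

### The lowest orders

At $s=1$, a word that begins or ends with Q has $\phi(0)=0$, because $g(0)=g(1)=0$. Such a word is $\mathcal O(\epsilon^{r+1})$. Apart from P, only the following words enter Eq. (7).

| Word | $\phi$ near $v=0$ | Contribution |
|---|---|---|
| QP | $-g'(1)v$ | $-\epsilon^2g'(1)\mathcal R^2\mathcal{FP}$ |
| PQ | $g'(0)v$ | $\epsilon^2g'(0)\mathcal{PFR}^2$ |
| PQP | $I_2-Jv^2/2$ | $\epsilon\mathcal G-\epsilon^3J\mathcal W_3$ |
| PQPQP | $I_2^2/2-I_4(v_1+v_2)/2$ | $\frac12\epsilon^2\mathcal G^2-\frac12\epsilon^3I_4\{\mathcal W_1,\mathcal W_2\}$ |
| PQQQP | $I_4$ | $\epsilon^3I_4\mathcal{PF}(\mathcal{RF})^3\mathcal P$ |
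| PQPQPQP | $I_2^3/6$ | $\frac16\epsilon^3\mathcal G^3$ |

For PQP, $\phi(v)=\int_0^{1-v}g(x)g(x+v)\,dx$, so $\phi'(0)=0$ and $\phi''(0)=-J$.

For PQPQP, let $x<y$ be the midpoints of the two Q intervals. The integrand is $g(x)^2g(y)^2+O(v^2)$. The constraints at the ends of the pulse do not contribute at first order. The constraint $y-x\ge(v_1+v_2)/2$ removes $I_4(v_1+v_2)/2+O(v^2)$. Summing the table gives Eqs. (7) and (8).

We also need, uniformly in $s\in[0,1]$,

$$\mathcal U(s)\mathcal P=\mathcal P+\epsilon\mathcal A(s)+\mathcal O(\epsilon^2).\tag{S10}$$

Only P, QP and PQP matter here. Extend $g$ by zero to negative arguments. The last two words then have $\phi(v)=g(s-v)$ and $\phi(v)=\int_0^sg(x)g(x-v)\,dx$ for all $v\ge0$. Since $g(0)=0$, both are Lipschitz in $v$, uniformly in $s$. Replacing $\phi(\epsilon t)$ by $\phi(0)$ gives (S10).

## S3. PROOF OF THE THEOREM

We sum one-step errors against the relaxation of the limiting dynamics, as is done in Refs. [9,18,19].

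### Derivation of Eqs. (12)–(14)

Let $\mathcal U=\mathcal U(1)$ and $\mathcal S=e^{\epsilon\mathcal G}\mathcal P$. Equations (7) and (S9), with Taylor's formula for $\mathcal S$, give

$$\mathcal U-\mathcal S=\epsilon^2\mathcal N_2+\epsilon^3\mathcal N_3+\mathcal O(\epsilon^4).$$

Here $\mathcal N_2=-g'(1)\mathcal R^2\mathcal{FP}+g'(0)\mathcal{PFR}^2$, and $\mathcal N_3$ is quasi-local with $\mathcal{PN}_3\mathcal P=\mathcal B$. Since $\mathcal{QS}=0$, for $l\ge1$ we have

$$\mathcal Q\rho(l)=\mathcal Q(\mathcal U-\mathcal S)\rho(l-1)=\mathcal O(|g'(1)|\epsilon^2+\epsilon^3).\tag{S11}$$

The one-step error $\varrho_l=\mathcal P\rho(l+1)-\mathcal S\rho(l)$ is traceless and diagonal. It satisfies

$$\varrho_l=\epsilon^3\mathcal B\rho(l)+\mathcal P(\epsilon^2\mathcal N_2+\epsilon^3\mathcal N_3)\mathcal Q\rho(l)+\mathcal O(\epsilon^4).\tag{S12}$$

The middle term is $\mathcal O(\epsilon^4)$ for $l\ge1$, by (S11). For $l=0$ it vanishes if $\rho(0)$ is classical, and is $\mathcal O(|g'(0)|\epsilon^2+\epsilon^3)$ otherwise. Telescoping gives

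$$\mathcal P\rho(m)-\rho_{\rm cl}(m)=\sum_{l=0}^{m-1}e^{(m-1-l)\epsilon\mathcal G}\varrho_l.\tag{S13}$$

Treat $l=0$ separately and apply (S7) to the rest. This bounds the populations, and adding (S11) proves Eq. (12) with both refinements. In particular, $\rho(m)-\rho_{\rm cl}(m)=\mathcal O(\epsilon^2)$ for all $m\ge1$.

By Sec. S2, $\mathcal U(s)$ is a quasi-local map plus $\mathcal O(\epsilon^2)$, uniformly in $s$. Hence $\mathcal U(s)[\rho(m)-\rho_{\rm cl}(m)]=\mathcal O(\epsilon^2)$. Applying (S10) to $\rho_{\rm cl}(m)$ proves Eq. (13). For classical $\rho(0)$, the case $m=0$ is (S10) itself.

For classical $\rho(0)$ we may replace $\rho(l)$ by $\rho_{\rm cl}(l)$ in the first term of (S12). We may also replace $\epsilon\mathcal B$ by $\int_0^\epsilon e^{(\epsilon-u)\mathcal G}\mathcal Be^{u\mathcal G}du$, from which it differs by $\mathcal O(\epsilon^2)$. Thus

$$\varrho_l=\epsilon^2\int_0^\epsilon e^{(\epsilon-u)\mathcal G}\mathcal Be^{u\mathcal G}\rho_{\rm cl}(l)\,du+\mathcal O(\epsilon^4),$$

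with a traceless diagonal remainder. In (S13) these integrals add up to the integral in Eq. (14), and (S7) bounds the rest.

### Derivation of Eq. (15)

The identity is conserved, so it suffices to take a traceless observable $O$ supported on $X$. Put

$$O_j=\mathcal U_j(s)^\dagger O,\qquad\mathsf U_i=\mathcal U_i(1)^\dagger,\qquad\mathsf T_i=\mathsf U_i-\partial_\tau^i/i! .$$

We approximate $(\mathcal U^\dagger)^m\mathcal U(s)^\dagger O$ by

$$A(m)=\sum_{j=0}^{n+1}\epsilon^j[a_j(m\epsilon)+b_j(m)].$$

The conditions $A(m+1)=\mathcal U^\dagger A(m)$ and $A(0)=\mathcal U(s)^\dagger O$ hold order by order if

$$\sum_{i=0}^j\mathsf T_ia_{j-i}=0,\qquad b_j(m+1)=\mathcal Pb_j(m)+y_j(m),\qquad a_j(0)+b_j(0)=O_j,\tag{S14}$$

where $y_j=\sum_{i=1}^j\mathsf U_ib_{j-i}$. Since $\mathsf T_0=-\mathcal Q$ and $\mathsf U_1=\mathcal G$, the first family of equations is equivalent to

$$\mathcal Qa_j=\sum_{i=1}^j\mathcal Q\mathsf T_ia_{j-i},\qquad(\partial_\tau-\mathcal G)\mathcal Pa_j=\sum_{i=2}^{j+1}\mathcal P\mathsf T_ia_{j+1-i}.\tag{S15}$$

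The right sides contain only $a_0,\dots,a_{j-1}$.

Start from $a_0=e^{\tau\mathcal G}\mathcal PO$ and $b_0=0$. Suppose that the orders $i<j$ are known and that $b_i(m)=0$ for $m\ge i$. Then $y_j(m)=0$ for $m\ge j-1$, and (S15) determines $\mathcal Qa_j$. Choose

$$\mathcal Qb_j(0)=\mathcal Q[O_j-a_j(0)],\qquad\mathcal Pb_j(0)=-\sum_{m\ge0}\mathcal Py_j(m),\qquad\mathcal Pa_j(0)=\mathcal P[O_j-b_j(0)].$$

These data determine $b_j$ and $\mathcal Pa_j$, satisfy (S14), and give $b_j(m)=0$ for $m\ge j$.

All these operators are traceless, and each $b_j(m)$ is obtained from $O$ by the dual of a quasi-local map. Solve (S15) by variation of constants and apply Lemma 2. By induction on $j$, for every $i$ and $\nu$ there is $\nu'$ such that

$$\|\partial_\tau^ia_j(\tau)\|_{(\nu)}\le Ce^{-\lambda\tau}\|O\|_{(\nu')}.$$

Here $\lambda>0$ is decreased as needed, and the derivatives are bounded by differentiating (S15).

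Taylor's formula for $a_j$, together with (S9) and (S14), now gives

$$\|A(l+1)-\mathcal U^\dagger A(l)\|\le C_X\epsilon^{n+2}\big(e^{-\lambda l\epsilon}+\mathbf 1_{l\le n}\big)\|O\|,$$

$$\|A(0)-\mathcal U(s)^\dagger O\|\le C_X\epsilon^{n+2}\|O\|.$$

Since $\mathcal U^\dagger$ is a contraction, these errors at most add. Their sum over all $l$ is bounded by $C_X\epsilon^{n+1}\|O\|$. The term $j=n+1$ of $A(m)$ obeys the same bound, and $b_0,\dots,b_n$ vanish for $m\ge n$. This proves Eq. (15), with $\mathcal E_j(s,\tau)^\dagger O=a_j(\tau)$ and $\mathcal E_j^\dagger\mathbb 1=\delta_{j0}\mathbb 1$. ∎

## S4. EVALUATION OF THE LEADING ERROR

### Derivation of Eqs. (9)–(11)

Let $P_k$ and $P_{kl}$ project onto the configurations $|k\rangle$ and $|kl\rangle$ with the indicated spins excited. For a pair with $v=V_{kl}$ define

$$z_v=[\gamma/2+i(\Delta+v)]^{-1},\qquad z=z_0,\qquad\xi=|z|^2+z\,z_{v/2}.$$

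We have $\mathcal{RF}P_0=-iz\sum_k|k\rangle\langle0|+\text{H.c.}$ The part of $(\mathcal{RF})^2P_0$ that is off-diagonal on $k$ and $l$ is

$$-z\,z_{v/2}|kl\rangle\langle0|+|z|^2|k\rangle\langle l|+\text{H.c.}$$

Flipping $l$ and applying $\mathcal R$ gives $i\xi(z|k\rangle\langle0|-z_v|kl\rangle\langle l|)+\text{H.c.}$ A final flip of $k$ then yields

$$\mathcal{PF}(\mathcal{RF})^3P_0=\sum_{k\ne l}\big[2\mathrm{Re}(\xi z_v)(P_{kl}-P_l)-2\mathrm{Re}(\xi z)(P_k-P_0)\big],$$

where the sum runs over ordered pairs. Write $w_j=w_j(\Delta)$ and evaluate the other terms of Eq. (8) with Eq. (4). The result is

$$\mathcal BP_0=(2I_4w_1w_2-Jw_3)\sum_k(P_k-P_0)+I_4\sum_{k\ne l}\big[\chi\,(P_{kl}-P_l)-\chi_0\,(P_k-P_0)\big],\tag{S16}$$

with

$$\chi=2\mathrm{Re}(\xi z_v)-\tfrac12[w_2\,w_1(\Delta+v)+w_1\,w_2(\Delta+v)],\qquad\chi_0=2\mathrm{Re}(\xi z)-w_1w_2 .$$

At $v=0$ we have $\xi=zw_1$, so $\chi=\chi_0=0$. If also $\Delta=0$, then $w_j=2(2/\gamma)^j$ and all configurations are equivalent under spin flips. This gives Eq. (9).

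The matrix element in Eq. (10) is $2I_4\chi$. For $\Delta=0$,

$$\Big(\frac\gamma2\Big)^3\chi=\frac{16-2x^2}{(1+x^2)(4+x^2)}-\frac4{(1+x^2)^2}=\frac{2x^2(5-x^2)}{(1+x^2)^2(4+x^2)},$$

which gives Eq. (10).

Tracing (S16) against $n_k$ shows that $\psi=\chi-\chi_0$. To first order in $v$, $2\mathrm{Re}[\xi(z_v-z)]=\frac v2w_1w_2'$. Subtracting $\frac v2(w_2w_1'+w_1w_2')$ gives Eq. (11). At fixed $\Gamma$ our expansions also apply for $\alpha\le d$, because finitely many couplings always satisfy Eq. (2) with a larger exponent and a larger $V_0$.

### No Markov generator does better

Take $N=2$, $\Delta=0$ and $|V_{12}|>\sqrt5\gamma/2$, and regard maps on classical states as $4\times4$ matrices. For bounded $\tau=m\epsilon$, Eq. (14) gives

$$\mathcal{PU}^m\mathcal P=e^{\tau(\mathcal G+\epsilon^2\mathcal B)}+O(\epsilon^3).$$

Suppose that Markov generators $\mathcal G_T$ satisfy $\sup_m\|e^{m\epsilon\mathcal G_T}-\mathcal{PU}^m\mathcal P\|=o(\epsilon^2)$. Choose $m=\lceil\tau_0T\rceil$ with $\tau_0>0$ fixed.

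Taking determinants shows that $\mathrm{tr}\,\mathcal G_T\to\mathrm{tr}\,\mathcal G$. The off-diagonal entries of $\mathcal G_T$ are nonnegative and sum to $-\mathrm{tr}\,\mathcal G_T$, so $\mathcal G_T$ is bounded for large $T$. For small enough $\tau_0$, the matrix logarithm therefore inverts both exponentials and is Lipschitz near them. Hence

$$\mathcal G_T=\mathcal G+\epsilon^2\mathcal B+o(\epsilon^2).$$

The $00\to11$ entry of $\mathcal G$ is zero, and that of $\mathcal B$ is negative by Eq. (10). So $\mathcal G_T$ has a negative transition rate for large $T$, which is a contradiction. ∎
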